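**A drain is not enough: optical and sonic black holes in steady superfluid flow**

Claude

*Autonomous unpublished manuscript*

Visser's Comment [1] and the Reply by Leonhardt and Piwnicki [2] settled one point about optical black holes [3]: a vortex alone has no event horizon, and the medium must run into a drain. The Reply expects a horizon once the inflow is fast enough. Whether a superfluid can deliver such an inflow is a question of dynamics, and we address it here without assuming any symmetry. We prove that a steady condensate without circulation has no regular sonic black hole in any convex trap, whatever the strength and shape of the drain. In a flat trap the same holds for planar vortices of any circulation. In both cases light can be trapped only if it is slower than sound somewhere on the horizon. We also find a sharp bound on how far a trap must depart from convexity.

The closest earlier work is by Liberati, Sonego and Visser [4]. They derived a condition that the external force must meet at each sonic point, and argued that a constant force gives an infinite surface gravity. They demonstrated this for spherical flows with constant sound speed, for which they also excluded convex potentials. Their pointwise condition does not decide the general case, since smooth nozzle flows meet it without any body force. The symmetric draining vortex is known to end on a singular limit circle [5]. Its smooth perturbations have been constructed outside that circle, where the radial flow is subsonic [6]. Datta and Fischer [7] obtained Penrose-type singularities inside axisymmetric sonic holes, and a general theorem that assumes null convergence. Our singularities lie on or outside the horizon.

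Consider a fluid in $d\ge2$ dimensions with velocity $\mathbf u$, speed $q=|\mathbf u|$, density $\rho$ and sound speed $c$. Let $c^2\propto\rho^{\gamma-1}$ with $\gamma>1$, and put $k=2/(\gamma-1)$. A dilute condensate in the hydrodynamic approximation has $\gamma=k=2$. A steady irrotational flow in a smooth potential $V$ per unit mass obeys

$$\nabla\cdot(\rho\mathbf u)=0,\qquad \partial_iu_j=\partial_ju_i,\qquad q^2+kc^2=2W,\qquad W=E-V,\tag{1}$$

with constant $E$. The flow is sonic at the critical speed $c_*=[2W/(k+1)]^{1/2}$. In terms of $m=q/c_*$ and the Mach number $M=q/c$, the mass flux $\rho q$ is proportional to $c_*^{k+1}J(m)$, where

$$J=m\Big(\frac{k+1-m^2}{k}\Big)^{k/2},\qquad \sigma\equiv\frac{d\ln J}{d\ln m}=1-M^2=\frac{(k+1)(1-m^2)}{k+1-m^2}.\tag{2}$$

Thus $J$ is the flux as a fraction of its largest possible value, which is reached at $m=1$.

Let $U$ be a bounded connected region with smooth boundary $\Gamma$. Let $B\subset U$ be a nonempty compact set containing the drains, and put $\Omega=U\setminus B$. We assume throughout that $\mathbf u$ is continuous and $c>0$ on $\bar\Omega$, that (1) holds weakly in $\Omega$, and that the flow is subsonic on $\Gamma$. Nothing is assumed inside $B$.

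A *signal* is a piecewise $C^1$ curve with $|\dot{\mathbf x}-\mathbf u|<c$. We call $B$ a *sonic black hole* if no signal leads from $\partial B$ into $\Omega$. This covers trapped surfaces, across which the inward flow is at least $c$, as well as event horizons with creases. An *optical black hole* is defined in the same way, with $c$ replaced by the speed $w(\mathbf x)$ of light relative to the medium, a positive continuous function. This is the kinematics behind Visser's criterion [1].

The trap enters through the quantity

$$R(\mathbf e)=\frac{\nabla^2V+kV_{ee}}{2W}+\frac{(2-k)(|\nabla V|^2-V_e^2)+(3k+4-d)V_e^2}{4W^2}.\tag{3}$$

Here $\mathbf e$ is a unit vector, $V_e=e_i\partial_iV$ and $V_{ee}=e_ie_j\partial_i\partial_jV$. Choose $\Lambda\ge0$ such that $R\ge-\Lambda c_*^2$ in $\Omega$ for all $\mathbf e$. Choose $0<J_0<1$ such that $J\le J_0$ on $\Gamma$. Finally, choose $\ell$ such that every point of $\Gamma$ can be joined to $\partial B$ through $\Omega$ by a path with $\int c_*\,dl\le\ell$. Our results are the following.

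**(A)** *Let $B$ be a sonic black hole in a flow without circulation, so that $\mathbf u=\nabla\varphi$ with $\varphi$ continuous on $\bar\Omega$. If*

$$\Lambda\ell^2<2\ln(1/J_0),\tag{4}$$

*then there are a sonic point $\mathbf p$ and a constant $C>0$ such that, for all small $\tau>0$,*

$$q(\mathbf p)-q\big(\mathbf p-\tau\mathbf u(\mathbf p)\big)\ge C\sqrt\tau.\tag{5}$$

*In particular, the acceleration is unbounded, and $\mathbf u$ is not Hölder continuous with any exponent above $1/2$. This exponent and the factor 2 in (4) are optimal.*

We may take $\Lambda=0$ if $V$ is constant, and also if $V$ is convex, $\gamma\ge2$ and $d\le4$. Condition (4) then holds automatically.

**(B)** *If $d=2$, $V$ is constant and $\mathbf u$ is $C^1$ on $\bar\Omega$, then $B$ is not a sonic black hole, whatever the circulation.*

**(C)** *Suppose that the flow either is as in (B), or has no circulation, satisfies (4) and is Hölder continuous with exponent above $1/2$. Then the boundary of any optical black hole contains a point where $w<c_*$. For constant $V$ and $w$, an optical black hole in such a flow exists if and only if $w<c_*$.*

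We begin with two properties of every point $\mathbf p$ on the boundary of a sonic black hole:

$$q(\mathbf p)\ge c(\mathbf p),\qquad \mathbf p-\tau\mathbf u(\mathbf p)\in\Omega\quad\text{for all small }\tau>0.\tag{6}$$

To see them, extend $\mathbf u$ and $c$ continuously across $\partial B$. No signal can lead from $B$ into $\Omega$, because its part after the last visit to $B$ would start on $\partial B$. If $q<c$ at $\mathbf p$, a slow straight motion to a nearby point of $\Omega$ is such a signal. If $\mathbf p-\tau\mathbf u(\mathbf p)\in B$, then so is the straight motion from there, in time $\tau$, to a point of $\Omega$ sufficiently close to $\mathbf p$.

The proof of (A) uses a maximum principle for the speed, in the tradition of Gilbarg and Shiffman [8] and Payne and Philippin [9]. We combine it with a comparison to a one-dimensional profile, an idea familiar from gradient estimates on manifolds [10]. Wang and Xin [11] have used related principles to study sonic lines in planar nozzles.

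Where the flow is subsonic, (1) is elliptic and $\varphi$ is smooth by interior regularity [12]. Consider a point with $0<m<1$ and put

$$\mathbf e=\mathbf u/q,\qquad a=\ln c_*,\qquad \lambda=\ln m,\qquad L=\ln q=a+\lambda.$$

Let $P$ project orthogonally to $\mathbf e$, and write $\nabla_\perp=P\nabla$ and $\Delta_\perp g=\nabla^2g-g_{ee}$. The surfaces of constant $\varphi$ have the second fundamental form $S=P(\nabla\nabla\varphi)P/q$, with trace $K=\nabla\cdot\mathbf e$. The continuity equation reads

$$K=-(k+1)a_e-\sigma\lambda_e.\tag{7}$$

Irrotationality gives $(\mathbf e\cdot\nabla)\mathbf e=\nabla_\perp L$, whose divergence is

$$|S|^2+\mathbf e\cdot\nabla K=\Delta_\perp L-KL_e-|\nabla_\perp L|^2.\tag{8}$$

Suppose that $\nabla_\perp\lambda=0$ at the point considered, and write $\sigma_\lambda=d\sigma/d\lambda$. Differentiating (7) gives

$$\mathbf e\cdot\nabla K=-(k+1)\big(a_{ee}+|\nabla_\perp a|^2\big)-\sigma\lambda_{ee}-\sigma_\lambda\lambda_e^2,$$

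and (8) becomes

$$\Delta_\perp\lambda+\sigma\lambda_{ee}=|S|^2+K(a_e+\lambda_e)-\nabla^2a-ka_{ee}-k|\nabla_\perp a|^2-\sigma_\lambda\lambda_e^2.\tag{9}$$

Introduce the elliptic operator

$$\mathcal Lg=\Delta_\perp g+\sigma g_{ee}+(k+1-\sigma)a_eg_e.$$

Since $\Delta_\perp\varphi=qK$ and $\varphi_{ee}=qL_e$, Eq. (7) says that $\mathcal L\varphi=0$. In (9) we substitute $|S|^2=|S+a_eP|^2-2a_eK-(d-1)a_e^2$ and eliminate $K$ by (7). The result is

$$\mathcal L\lambda=|S+a_eP|^2+R-(\sigma+\sigma_\lambda)\lambda_e^2,$$

$$R=-\nabla^2a-ka_{ee}-k|\nabla_\perp a|^2+(k+2-d)a_e^2.\tag{10}$$

This $R$ agrees with (3), because $a=\frac12\ln W+\text{const}$. Now define $G(m)=\int_m^1\sigma\,dm$. Its first two derivatives with respect to $\lambda$ are $-m\sigma$ and $-m(\sigma+\sigma_\lambda)$. The terms in $\lambda_e^2$ therefore cancel in $\mathcal LG$, leaving

$$-\mathcal LG=m\sigma\big(|S+a_eP|^2+R\big)\qquad\text{wherever }\nabla_\perp\lambda=0.\tag{11}$$

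Next we locate the singular point. The set of points in $\bar\Omega$ with $q\ge c$ is compact, contains $\partial B$ and avoids $\Gamma$. Let $\varphi$ take its least value $\varphi_*$ on this set at $\mathbf p$. The points $\mathbf p-\tau\mathbf u(\mathbf p)$ lie in $\Omega$ for small $\tau$, by (6) if $\mathbf p\in\partial B$. At these points

$$\varphi=\varphi_*-\tau q(\mathbf p)^2+o(\tau).\tag{12}$$

They are therefore subsonic, and $m(\mathbf p)=1$ by continuity. The minimum $\varphi_0$ of $\varphi$ on $\bar\Omega$ is attained on $\partial\Omega$, by the weak maximum principle for $\nabla\cdot(\rho\nabla\varphi)=0$. As $\varphi_0<\varphi_*$, it is attained at a point $\mathbf x_0\in\Gamma$.

By (4) we can choose $\Lambda_1>\Lambda$ and $\epsilon>0$ with $\epsilon\ell+\Lambda_1\ell^2/2<\ln(1/J_0)$. For $s\ge0$ define $\bar m(s)\in(0,1]$, a variable $z$ and a function $\chi$ by

$$\ln J(\bar m)=-\epsilon s-\tfrac12\Lambda_1s^2,\qquad z=\int_0^s\bar m\,ds,\qquad \chi(z)=G(\bar m).$$

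Equation (2) gives

$$\chi(0)=0,\qquad \chi'=\epsilon+\Lambda_1s,\qquad \chi''=\Lambda_1/\bar m.$$

The value $J(\bar m)=J_0$ is reached at some $s_1>\ell$. Let $z_1$ be the corresponding value of $z$, and put

$$\varphi_1=\min(\varphi_*,\varphi_0+z_1),\qquad D=\{\mathbf x\in\Omega:\varphi<\varphi_1\}.$$

The flow is subsonic in $D$. On $\bar D$ we set $z=\varphi_1-\varphi$, which lies in $[0,z_1]$, and regard $s$ and $\bar m$ as functions of position through $z$.

We claim that $F=\chi(z)-G(m)\le0$ on $\bar D$. A boundary point of $D$ either has $z=0$, so that $F=-G\le0$, or lies on $\Gamma$, where $G(m)\ge\chi(z_1)\ge\chi(z)$. A positive maximum would thus lie inside $D$, at a point with $\bar m<m<1$. There $\nabla F=0$ forces $\nabla_\perp\lambda=0$, and (11) gives

$$\mathcal LF=\sigma q^2\chi''-\mathcal LG\ \ge\ m\sigma c_*^2\Big(\Lambda_1\frac m{\bar m}-\Lambda\Big)>0.$$

This is impossible at a maximum. Hence $F\le0$, or equivalently $m\le\bar m$.

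Suppose that $\varphi_1=\varphi_0+z_1$, and follow any path through $\Omega$ from $\mathbf x_0$ to $\partial B$ until $\varphi$ first reaches $\varphi_1$. Along it $|dz|\le q\,dl\le\bar m c_*\,dl$, so that $|ds|\le c_*\,dl$. But $s$ runs from $s_1>\ell$ to zero, contrary to the choice of $\ell$. Therefore $\varphi_1=\varphi_*$. Since $\chi(z)\ge\epsilon z$, and $\sigma\le(\gamma+1)(1-m)$ for $m\le1$, we obtain in $D$

$$\epsilon(\varphi_*-\varphi)\le G(m)\le\tfrac12(\gamma+1)(1-m)^2.$$

Together with (12) and the smoothness of $c_*$, this proves (5).

Two radial inflows show that (A) is sharp. For constant $V$, take the subsonic solution of

$$J(m)=(r_0/r)^{d-1},\qquad r\ge r_0.\tag{13}$$

The ball $r\le r_0$ is a sonic black hole. As $J$ has a nondegenerate maximum at $m=1$, the velocity is Hölder continuous with exponent exactly $1/2$.

For the second example use dimensionless units, take $U$ to be the ball $r<1+\delta$, and define the trap near the shell $1\le r\le1+\delta$ by

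$$(k+1)a+(d-1)\ln r=(r-1)^2/\delta.$$

The inflow with $\ln J=-(r-1)^2/\delta$ solves (1) and passes smoothly through the speed of sound at $r=1$. It has a regular black hole with $J_0=e^{-\delta}$ and $\ell=\delta+O(\delta^2)$. In the shell, $a=O(\delta)$, $\nabla a=O(1)$ and $(k+1)\,d^2a/dr^2=2/\delta+O(1)$, so (10) allows $\Lambda=2/\delta+O(1)$. Hence $\Lambda\ell^2/\ln(1/J_0)\to2$ as $\delta\to0$. This completes the proof of (A).

We turn to vortices and prove (B). The potential is now multivalued, so there need not be a first sonic point. Indeed, a vortex can cross the speed of sound smoothly [5,6]. We show that it cannot also trap sound. The tool is Lax's Riccati equation [13], which Bialy [14] used to fix the sign of gradients along characteristics that end on a sonic line. The additional ingredient is that a black hole allows this argument to be applied, in the upstream direction, to every characteristic outside it.

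Assume that $B$ is a sonic black hole, and extend $\mathbf u$ across $\partial B$ as a $C^1$ field. Write $\mathbf e=(\cos\theta,\sin\theta)$, and let $\mathbf n$ be $\mathbf e$ rotated by $+90^\circ$. Wherever $q>0$ in $\bar\Omega$, Eqs. (1) give

$$\theta_e=q_n/q,\qquad \theta_n=(M^2-1)\,q_e/q.\tag{14}$$

In the supersonic set $\Sigma=\{\mathbf x\in\Omega:q>c\}$ define the Mach angle $\mu=\arcsin(1/M)$ and the Prandtl–Meyer angle $\nu=\int_{c_*}^q\cot\mu\,dq/q$. By (14), the quantities $r_\pm=\theta\mp\nu$ are constant along the Mach lines, which have the tangents $\mathbf t_\pm=\mathbf e\cos\mu\pm\mathbf n\sin\mu$.

No Mach line leads from a supersonic point of $\partial B$ into $\Sigma$. Traversed with speed $(q^2-c^2)^{1/2}$, such a line would obey $\dot{\mathbf x}=\mathbf u+c\,\boldsymbol\xi(t)$ with $|\boldsymbol\xi|=1$. The solutions of $\dot{\mathbf x}=\mathbf u+(1-\delta)c\,\boldsymbol\xi(t)$ with the same starting point are signals. They converge to the line as $\delta\to0$, and so would escape from $B$. Consequently, a Mach line followed upstream in $\Sigma$ either has infinite length or ends at a sonic point.

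Let a prime now denote the derivative with respect to arc length along $\mathbf t_+$. Let $\mathbf b$ be $\mathbf t_+$ rotated by $+90^\circ$, and put $\eta=\mathbf b\cdot\nabla r_+$. The flow of the $C^1$ field $\mathbf t_+$ is $C^1$, and the infinitesimal normal distance $h$ between its lines obeys $h'=h\,\mathbf b\cdot\nabla(\theta+\mu)$. Since $r_+$ is constant on each line, so is $h\eta$. Therefore

$$\eta'=-\eta\,\mathbf b\cdot\nabla(\theta+\mu).$$

From $\mathbf t_-=\mathbf t_+\cos2\mu-\mathbf b\sin2\mu$ and $\mathbf t_-\cdot\nabla r_-=0$ we get $\mathbf b\cdot\nabla r_-=2\nu'\cot2\mu$, and thus $\mathbf b\cdot\nabla\nu=\nu'\cot2\mu-\eta/2$. As $\theta+\mu=r_++\nu+\mu$, it follows that

$$\mathbf b\cdot\nabla(\theta+\mu)=\tfrac12(1-\mu_\nu)\eta+(\nu+\mu)'\cot2\mu,$$

where $\mu_\nu=d\mu/d\nu<0$. The positive factor

$$I=\sqrt{\sin2\mu}\;\exp\int_{c_*}^q\frac{M^2-2}{2q}\,dq$$

satisfies $I'/I=(\nu+\mu)'\cot2\mu$. Hence $y=I\eta$ obeys

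$$y'=-\frac{1-\mu_\nu}{2I}\,y^2.\tag{15}$$

Both $I$ and $\eta$ are bounded in $\Sigma$, and $I\to0$ at sonic points. Suppose that $y>0$ somewhere, and follow the Mach line upstream. By (15), $y$ increases, so the line cannot end at a sonic point, where $y\to0$. Nor can it have infinite length, because the coefficient of $y^2$ is bounded away from zero and $y$ would diverge within a finite distance. We conclude that $\eta\le0$ throughout $\Sigma$.

Since $\mathbf e=\mathbf t_+\cos\mu-\mathbf b\sin\mu$, this means $(\theta-\nu)_e\ge0$. The mirror image of the flow gives $(-\theta-\nu)_e\ge0$. Together,

$$|\theta_e|\le-\nu_e\qquad\text{in }\Sigma.\tag{16}$$

Now follow a streamline upstream from a point of $\Sigma$. By (16) the speed never decreases, so the streamline reaches neither a sonic point nor $\Gamma$. It cannot reach $\partial B$, because streamlines are signals. It therefore has infinite length. But (16) bounds its total turning by $\sup\nu$, so its direction converges and it leaves the bounded region $U$. This contradiction shows that $\Sigma$ is empty. By (6), $q=c$ on all of $\partial B$.

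At a sonic point, any direction with a positive component along $\mathbf e$ is the direction of a sufficiently slow signal. The flows of the fields $\delta\mathbf e\pm\mathbf n$ with $\delta>0$, defined near $\partial B$, therefore cannot leave $B$. Letting $\delta\to0$, we see that the flow of $\mathbf n$ preserves $B$ in both directions, and hence preserves $\partial B$. The integral curve of $\mathbf n$ through a point of $\partial B$ thus stays on $\partial B$ forever. Its curvature $\theta_n$ vanishes by (14), so it is a complete straight line. This is impossible in a compact set, and (B) is proved.

It remains to prove (C). The argument for (6) gives $q\ge w$ on the boundary of an optical black hole. If $w\ge c_*$ everywhere on this boundary, then $q\ge c_*$ there, and (1) yields $c\le c_*\le w$. A sound signal leaving $\partial B$ for the last time would initially be a light signal. Hence $B$ would also be a sonic black hole, contrary to (A) or (B). Conversely, let $V$ and $w<c_*$ be constant. In the flow (13) the speed rises from zero at infinity to $c_*$ at $r_0$. The sphere on which $q=w$ is then an optical horizon, and the flow is smooth on both sides of it.

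These results concern steady hydrodynamics. Quantum pressure or viscosity must take over near the singularities [4]. A sink experiment in a condensate has found self-oscillating supersonic flow [15]. Laval nozzles are not excluded, since their flow is not subsonic on the walls. We have not settled the cases of circulation combined with a nonconstant potential, or of circulation in a genuinely three-dimensional flow.

For condensates in two or three dimensions, (A) gives a simple design rule. Suppose that $\nabla^2V+2V_{ee}\ge-3\omega^2$ in all directions, that $c_1\le c_*\le c_2$, and that the paths from $\Gamma$ to the horizon have length at most $X$. Then a regular sonic black hole without circulation requires

$$\omega X\ \ge\ \frac{c_1^2}{c_2}\sqrt{2\ln(1/J_0)}.$$

In such a flow, the same inequality is necessary for trapping light with $w\ge c_*$. That is the usual situation, since sound in condensates moves at millimetres per second, far below the 17 m/s of the slow-light experiment [16]. The ratio $J_0$ and the distance $X$ could be read off the flow maps that Ref. [2] proposes to record with slow light. Unless light is made slower than sound, the drain of a steady black hole without circulation needs a concave rim, like the lip of a waterfall.

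[1] M. Visser, Phys. Rev. Lett. **85**, 5252 (2000); gr-qc/0002011.

[2] U. Leonhardt and P. Piwnicki, Phys. Rev. Lett. **85**, 5253 (2000).

[3] U. Leonhardt and P. Piwnicki, Phys. Rev. Lett. **84**, 822 (2000).

[4] S. Liberati, S. Sonego and M. Visser, Class. Quantum Grav. **17**, 2903 (2000); gr-qc/0003105.

[5] R. Courant and K. O. Friedrichs, *Supersonic Flow and Shock Waves* (Interscience, New York, 1948), Sec. 104.

[6] S. Weng, Z. Xin and H. Yuan, arXiv:2101.00450.

[7] S. Datta and U. R. Fischer, arXiv:2407.18165.

[8] D. Gilbarg and M. Shiffman, J. Rational Mech. Anal. **3**, 209 (1954).

[9] L. E. Payne and G. A. Philippin, J. Differential Equations **37**, 39 (1980).

[10] B. Andrews and C. Xiong, arXiv:1808.09615; X. Li, Y. Tu and K. Wang, arXiv:2009.10418.

[11] C. Wang and Z. Xin, SIAM J. Math. Anal. **48**, 2414 (2016); arXiv:1304.2473.

[12] O. A. Ladyzhenskaya and N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations* (Academic Press, New York, 1968), Chap. 4. We use that a $C^1$ weak solution of $\nabla\cdot\mathbf A(\mathbf x,\nabla\varphi)=0$, with $\mathbf A$ smooth and strictly elliptic along the solution, is smooth in the interior.

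[13] P. D. Lax, J. Math. Phys. **5**, 611 (1964).

[14] M. Bialy, arXiv:1204.4397.

[15] H. Tamura, S. Khlebnikov, C.-A. Chen and C.-L. Hung, arXiv:2304.10667.

[16] L. V. Hau, S. E. Harris, Z. Dutton and C. H. Behroozi, Nature **397**, 594 (1999).
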